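\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\iI}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\ze}{z_\eps}
\newcommand{\zb}{\overline{z}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Ca}{C^{\alpha,\frac\alpha2}}
\newcommand{\Cb}{C^{2+\alpha,1+\frac\alpha2}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

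\title{Eventual smoothness in a three-dimensional chemotaxis system with logistic source: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Abstract.}
We give a short proof of Lankeit's theorem that the Neumann problem for
\begin{align*}
 u_t&=\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
 v_t&=\Delta v-v+u
\end{align*}
in a smooth bounded convex domain has global weak solutions for every $\mu>0$, and that in three dimensions these eventually become classical if $\kappa$ lies below a positive threshold. The proof rests on one pointwise inequality for $u+\frac12v^2+\frac12|\na v|^2$. The maximum principle turns it into global existence of approximate solutions, integration into the basic estimates, and comparison with an explicit supersolution into eventual boundedness. Decay for $\kappa\le0$ and an absorbing set for small $\kappa>0$ follow at once.\\
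{\bf Keywords:} chemotaxis, logistic source, weak solutions, eventual smoothness, comparison principle\\
{\bf MSC:} 35K55 (primary), 35B51, 35B65, 35B40, 92C17
\end{abstract}

\section{Introduction}
The model of Keller and Segel \cite{KS} describes cells of density $u$ that move towards higher concentrations $v$ of a signal which they secrete. With birth and death of cells included, it takes the form
\begin{equation}\label{eq:main}
\begin{aligned}
 u_t&=\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
 v_t&=\Delta v-v+u,\\
 \partial_\nu u|_{\partial\Om}&=\partial_\nu v|_{\partial\Om}=0,\\
 u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0.
\end{aligned}
\end{equation}
Global classical solutions exist for all $\mu>0$ in planar domains \cite{OTYM}, and for large $\mu$ in convex domains of any dimension \cite{W10}. For arbitrary $\mu>0$, Lankeit \cite{L} constructed global weak solutions as limits of solutions to
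\begin{equation}\label{eq:eps}
\begin{aligned}
 u_{\eps t}&=\Delta\ue-\na\cdot(\ue\na\ve)+f_\eps(\ue),\qquad f_\eps(s):=\kappa s-\mu s^2-\eps s^\theta,\\
 v_{\eps t}&=\Delta\ve-\ve+\ue,
\end{aligned}
\end{equation}
with $\theta>n+2$, and proved their eventual smoothness for $n=3$ and small $\kappa$. This has since been extended to subquadratic degradation \cite{VW}, to a predator--prey system \cite{TZKa} and to $n=4$ \cite{TZKb}.

The proof in \cite{L} derives a differential inequality with a cubic right-hand side for $\io\ue^2+\io|\na\ve|^4$. It locates a root of the cubic, shows that the functional falls below this root and stays there, and reaches $L^\infty$ through a nonlinear semigroup estimate. H\"older theory for weak solutions and a uniqueness argument then give smoothness. The recent papers \cite{TZKa,TZKb} also proceed through preservation of smallness for such a functional, followed by a bootstrap to $L^\infty$.

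In the present article we replace this chain by a comparison argument. The function
\begin{equation}\label{eq:defz}
 \ze:=\ue+\tfrac12\ve^2+\tfrac12|\na\ve|^2
\end{equation}
controls $\ue$, $\ve$ and $\na\ve$ together, and for every $\mu>0$ it is a subsolution of the scalar equation
\[
 z_t=\Delta z+\big(1+\tfrac n2\big)z^2+\kappa_+z,\qquad \kappa_+:=\max\{\kappa,0\}.
\]
For $n=3$, data that are small in $L^2(\Om)$ admit an explicit supersolution on a time interval of length $2$. On the other hand, every sufficiently late interval of length $1$ contains a time at which $\ze$ is small in $L^2(\Om)$. Hence $\ze$ is uniformly small at all late times, and no invariant region has to be found.

The ingredients have the following origins. The cancellation in the equation for $u+\frac12|\na v|^2$, which uses the equality of the two diffusion coefficients, was observed by Winkler \cite{W10}. It gives boundedness for $\mu>\frac n4$, where the quadratic term has a favourable sign; see \cite{J} for a recent extension. Supersolutions built from the heat semigroup go back to Weissler \cite{We} and were developed in \cite{RS}. Restarting from a time at which the dissipation is small is Leray's idea \cite{Le}, and is also used in \cite{L}. From \cite{L} we further take the approximation \eqref{eq:eps}, the coupling of $\io\ue$ with $\io|\na\ve|^2$, and the test function $\log(1+\ue)$. What we add is the use of the pointwise inequality when its quadratic term has the unfavourable sign. No result of \cite{L} is assumed. Apart from local existence, we quote only standard embedding and compactness theorems and linear theory of the heat equation.

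We prove the following statement, which contains \cite[Theorem 1.1]{L}.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^n$ be a smooth bounded convex domain, let $u_0\in L^2(\Om)$ and $v_0\in W^{1,2}(\Om)$ be nonnegative, and let $\kappa\in\R$, $\mu>0$, $\theta>2$. Then \eqref{eq:main} has a nonnegative weak solution $(u,v)$ in the sense of Definition \ref{def:sol}, which is the a.e.\ limit of global classical solutions of \eqref{eq:eps} along a sequence $\eps_j\searrow0$.

If $n=3$, there is $\kappa_0=\kappa_0(\Om,\mu)>0$ such that for $\kappa<\kappa_0$ this solution is classical in $\Ombar\times[T,\infty)$ for some $T>0$. Moreover, for each $\alpha\in(0,1)$ there is $C>0$, independent of the initial data, such that
\begin{equation}\label{eq:holder}
 \|u\|_{\Cb(\Ombar\times[t,t+1])}+\|v\|_{\Cb(\Ombar\times[t,t+1])}\le C\qquad\text{for all }t\ge T.
\end{equation}
\end{theorem}

The two results of \cite{L} on large-time behaviour require no further estimates.

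\begin{theorem}\label{thm:asy}
Let $n=3$, $\alpha\in(0,1)$, and let $(u,v)$ and $\kappa_0$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\kappa\le0$, then $(u(t),v(t))\to(0,0)$ in $L^\infty(\Om)\times W^{1,\infty}(\Om)$ as $t\to\infty$.
\item[(ii)] If $0<\kappa<\kappa_0$, there is a bounded set $B_{\mu,\kappa}\subset(C^{2+\alpha}(\Ombar))^2$, independent of the initial data, which contains $(u(t),v(t))$ for all large $t$. Its diameter in $L^\infty(\Om)\times W^{1,\infty}(\Om)$ is $O(\kappa^{1/4})$ as $\kappa\searrow0$.
\end{enumerate}
\end{theorem}

From now on $\Om,u_0,v_0,\kappa,\mu,\theta$ are as in Theorem \ref{thm:main}, $\eps\in(0,1)$, and
\[
 a:=1+\frac n2,\qquad b:=1+\frac a\mu.
\]
We write $e^{t\Delta}$ for the Neumann heat semigroup and $\|\cdot\|_p$ for the norm of $L^p(\Om)$. Within the proofs of Sections \ref{sec:approx}--\ref{sec:small} we omit the index $\eps$.

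\section{Existence of approximate solutions}\label{sec:approx}
We equip \eqref{eq:eps} with homogeneous Neumann conditions and the smooth initial data
\[
 u_{0\eps}:=\eps+e^{\eps\Delta}u_0>0,\qquad v_{0\eps}:=e^{\eps\Delta}v_0\ge0.
\]
These are bounded in $L^2(\Om)\times W^{1,2}(\Om)$ and converge there to $(u_0,v_0)$ as $\eps\searrow0$. By the local existence theorem \cite[Lemma 1.1]{W10}, there is a nonnegative classical solution $(\ue,\ve)$ on a maximal interval $[0,\Tmax)$, and $\|\ue(t)\|_\infty+\|\ve(t)\|_{W^{1,\infty}(\Om)}$ is unbounded if $\Tmax<\infty$. The strong maximum principle gives $\ue>0$. By parabolic regularity the solution is then smooth in $\Ombar\times(0,\Tmax)$, and $\ue,\ve,\na\ve$ are continuous up to $t=0$.

We use the comparison principle in its elementary form. Let $h$ be continuous in $\Ombar\times[t_0,t_1]$ and smooth for $t>t_0$. If $h_t-\Delta h\le ch$ with a bounded function $c$, $\partial_\nu h\le0$ and $h(t_0)\le0$, then $h\le0$. (Test with $h_+$ and apply Gronwall's lemma.)

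The following inequality is the basis of the proof.

\begin{lemma}\label{lem:z}
Let $d_\eps:=\ue^2+\ve^2+|\na\ve|^2+|D^2\ve|^2$. For $0<t<\Tmax$, the function $\ze$ from \eqref{eq:defz} satisfies
\begin{equation}\label{eq:z}
 z_{\eps t}-\Delta\ze+\tfrac12d_\eps\le a\ue^2+\kappa\ue-\eps\ue^\theta\quad\text{in }\Om,\qquad \partial_\nu\ze\le0\quad\text{on }\partial\Om.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:eps} and the identity $\frac12\Delta|\na v|^2=\na v\cdot\na\Delta v+|D^2v|^2$,
\begin{align*}
 (\partial_t-\Delta)\,u&=-\na u\cdot\na v-u\Delta v+f_\eps(u),\\
 (\partial_t-\Delta)\,\tfrac12|\na v|^2&=\na u\cdot\na v-|\na v|^2-|D^2v|^2,\\
 (\partial_t-\Delta)\,\tfrac12v^2&=uv-v^2-|\na v|^2.
\end{align*}
When we add these, the terms $\na u\cdot\na v$ cancel. The differential inequality follows from $uv\le\frac12u^2+\frac12v^2$ and
\begin{equation}\label{eq:young}
 u|\Delta v|\le\sqrt n\,u|D^2v|\le\tfrac n2u^2+\tfrac12|D^2v|^2.
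\end{equation}
On $\partial\Om$ the vector $\na v$ is tangential. Differentiating $\na v\cdot\nu=0$ in its direction gives $\partial_\nu z=\frac12\partial_\nu|\na v|^2=-\na v\cdot(D\nu)\na v$, which is nonpositive because $\Om$ is convex.
\end{proof}

\begin{proposition}
For every $\eps\in(0,1)$ we have $\Tmax=\infty$.
\end{proposition}
\begin{proof}
Since $\theta>2$, the right-hand side $au^2+\kappa u-\eps u^\theta$ is at most some constant $C_\eps$. By comparison, $z\le\|z(0)\|_\infty+C_\eps t$. Thus $u$, $v$ and $\na v$ stay bounded on bounded time intervals.
\end{proof}

\section{Estimates}
Integration of \eqref{eq:z} gives an energy inequality for
\[
 y_\eps:=\io\ze+\frac a\mu\io\ue=b\io\ue+\frac12\io\big(\ve^2+|\na\ve|^2\big),\qquad D_\eps:=\io d_\eps.
\]
Note that $y_\eps(0)$ is bounded independently of $\eps$.

\begin{lemma}\label{lem:energy}
For all $t>0$,
\begin{equation}\label{eq:energy}
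 y_\eps'+\tfrac12D_\eps\le\kappa b\io\ue.
\end{equation}
In particular, $\int_0^TD_\eps\le2e^{\kappa_+T}y_\eps(0)$ for all $T>0$.
\end{lemma}
\begin{proof}
From \eqref{eq:z} and the first equation of \eqref{eq:eps} we obtain
\[
 \frac d{dt}\io z+\frac12D\le a\io u^2+\kappa\io u,\qquad \frac d{dt}\io u\le\kappa\io u-\mu\io u^2.
\]
Adding $\frac a\mu$ times the second inequality to the first yields \eqref{eq:energy}. Hence $y'+\frac12D\le\kappa_+y$, and Gronwall's lemma gives the last claim.
\end{proof}

One more estimate is needed to pass to the limit in the term $\mu\ue^2$.

\begin{lemma}\label{lem:entropy}
For each $T>0$ there is $C(T)>0$ such that for all $\eps$
\[
 \iT|\na\ue|^{\frac43}+\iT\big(\mu\ue^2+\eps\ue^\theta\big)\log(1+\ue)\le C(T).
\]
\end{lemma}
\begin{proof}
Put $\ell:=\log(1+u)$ and $\Phi:=(1+u)\ell-u$. Then $0\le\ell\le u$, $0\le\Phi\le u^2$, $\Phi_t=\ell u_t$ and $u\na\ell=\na(u-\ell)$. Testing the first equation of \eqref{eq:eps} with $\ell$ and using \eqref{eq:young}, we find
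\[
 \frac d{dt}\io\Phi+\io\frac{|\na u|^2}{1+u}+\io(\mu u^2+\eps u^\theta)\ell=-\io(u-\ell)\Delta v+\kappa\io u\ell\le(a+\kappa_+)D.
\]
Now integrate in time, and use Lemma \ref{lem:energy} and Young's inequality $|\na u|^{\frac43}\le\frac{|\na u|^2}{1+u}+(1+u)^2$.
\end{proof}

\section{Eventual smallness}\label{sec:small}
In this section $c,C_1,C_2,\dots$ and $K$ are positive constants that depend only on $\Om$ and $\mu$. We first show that $D_\eps$ becomes small on average.

\begin{lemma}\label{lem:average}
Let $\delta\in(0,\frac12]$ and $\kappa\le\delta$. There is $T_\delta>0$ such that
\[
 \int_t^{t+1}D_\eps\le C_1\delta\qquad\text{for all }t\ge T_\delta\text{ and all }\eps.
\]
\end{lemma}
\begin{proof}
Add $\delta y$ to \eqref{eq:energy} and use $2\delta bu\le\frac14u^2+4b^2\delta^2$. With $c:=4b^2|\Om|$, this gives
\[
 y'+\delta y+\frac12D\le2\delta b\io u+\frac14\io\big(v^2+|\na v|^2\big)\le\frac14D+c\delta^2.
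\]
Thus $y(t)\le y(0)e^{-\delta t}+c\delta\le2c\delta$ for $t\ge T_\delta$, with $T_\delta$ independent of $\eps$. Integrating the same inequality over $(t,t+1)$, we get $\int_t^{t+1}D\le4(2c\delta+c\delta^2)\le10c\delta$.
\end{proof}

Comparison converts this into a pointwise bound. We use the smoothing estimate
\begin{equation}\label{eq:heat}
 \|e^{\tau\Delta}\varphi\|_\infty\le C(\Om,q)\,\tau^{-\frac n{2q}}\|\varphi\|_q\qquad\text{for }\tau\in(0,2],\ q\in[1,\infty),\ \varphi\in L^q(\Om),
\end{equation}
which follows from \cite[Lemma 1.3(i)]{W10a} by splitting off the mean value of $\varphi$.

\begin{proposition}\label{prop:small}
Let $n=3$. There are $\kappa_0\in(0,\frac12]$ and $K>0$, depending only on $\Om$ and $\mu$, such that whenever $\delta\in(0,\kappa_0]$ and $\kappa\le\delta$,
\[
 \ze\le K\sqrt\delta\qquad\text{in }\Ombar\times[T_\delta+2,\infty)\text{ for all }\eps.
\]
\end{proposition}
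\begin{proof}
Let $\delta\in(0,\frac12]$, $\kappa\le\delta$ and $t\ge T_\delta+2$. By Lemma \ref{lem:average} there is $s\in[t-2,t-1]$ with $D(s)\le C_1\delta$. As $W^{2,2}(\Om)\hookrightarrow W^{1,4}(\Om)$,
\begin{equation}\label{eq:good}
 \|z(s)\|_2\le\|u(s)\|_2+\tfrac12\|v(s)\|_4^2+\tfrac12\|\na v(s)\|_4^2\le D(s)^{\frac12}+C_2D(s)\le C_3\sqrt\delta.
\end{equation}
Since $0\le u\le z$ and $\kappa\le\frac12$, Lemma \ref{lem:z} shows that
\begin{equation}\label{eq:fujita}
 z_t-\Delta z\le az^2+\tfrac12z,\qquad\partial_\nu z\le0.
\end{equation}
Define
\[
 \zb(\tau):=\exp\big(8\tau^{\frac14}\big)\,e^{\tau\Delta}z(s),\qquad\tau\in[0,2].
\]
This function is nonnegative and continuous in $\Ombar\times[0,2]$, with $\zb(0)=z(s)$ and $\partial_\nu\zb=0$ for $\tau>0$. By \eqref{eq:heat} and \eqref{eq:good}, there is $K=K(\Om,\mu)$ such that
\[
 \zb(\tau)\le K\sqrt\delta\,\tau^{-\frac34}\qquad\text{for }\tau\in(0,2].
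\]
Set $\kappa_0:=\min\{\frac12,(aK)^{-2}\}$ and let $\delta\le\kappa_0$. On $(0,2]$ we then have both $\tau^{-\frac34}\ge a\zb$ and $\tau^{-\frac34}\ge\frac12$, so
\[
 \zb_\tau-\Delta\zb=2\tau^{-\frac34}\,\zb\ge a\zb^2+\tfrac12\zb.
\]
The comparison principle, applied to $z(s+\cdot)-\zb$ with the bounded coefficient $a(z(s+\cdot)+\zb)+\frac12$, gives $z(s+\tau)\le\zb(\tau)$ for $\tau\in[0,2]$. For $\tau=t-s\in[1,2]$ this is the claim.
\end{proof}

\begin{remark}
The dimension enters the proof of eventual smoothness only through Proposition \ref{prop:small}. Although we do not need this, the proposition also holds for $n=4$, with a supersolution of the type used in \cite{RS}. Indeed, \eqref{eq:good} and \eqref{eq:fujita} remain valid, and $\zeta(\tau):=e^{-\tau/2}z(s+\tau)$ satisfies $\zeta_\tau-\Delta\zeta\le9\zeta^2$ on $(0,2]$. Let $h:=e^{\tau\Delta}(z(s)^{3/2})>0$ and $w:=h^{2/3}$. Then $w_\tau\ge\Delta w$ by concavity, and \eqref{eq:heat} with $q=\frac43$ gives $w\le\eta/\tau$, where $\eta=C_4\sqrt\delta$. If $72\eta\le1$, then $\zb:=w+72\sqrt{\eta\tau}\,h$ satisfies
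\[
 \zb\le2w,\qquad \zb_\tau-\Delta\zb\ge36\sqrt{\eta/\tau}\,h\ge36w^2\ge9\zb^2.
\]
Hence $\zeta\le\zb$, and $z(t)\le2e\eta$. So the solutions constructed here also have the four-dimensional eventual smoothness property established in \cite{TZKb}.
\end{remark}

\section{Definition of solutions}
\begin{definition}\label{def:sol}
Let $u\in L^2_{loc}([0,\infty);L^2(\Om))\cap L^1_{loc}([0,\infty);W^{1,1}(\Om))$ and $v\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$. We call $(u,v)$ a {\bf weak solution} of \eqref{eq:main} if, for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$,
\begin{align*}
 -\iI u\varphi_t-\io u_0\varphi(0)&=-\iI\na u\cdot\na\varphi+\iI u\na v\cdot\na\varphi+\iI(\kappa u-\mu u^2)\varphi,\\
 -\iI v\varphi_t-\io v_0\varphi(0)&=-\iI\na v\cdot\na\varphi+\iI(u-v)\varphi.
\end{align*}
\end{definition}
If $\partial_\nu\varphi=0$, the term $-\iI\na u\cdot\na\varphi$ equals $\iI u\Delta\varphi$, which is the form used in \cite[Definition 5.1]{L}. Our solutions are therefore solutions in the sense of that paper. (In its arXiv version, the restriction $\partial_\nu\varphi=0$ needed for this form is not stated, and the sign of the taxis term is misprinted.)

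\section{Convergence to a solution}
Here $n$ and $\kappa$ are arbitrary. We use the Aubin--Lions lemma in the following version \cite[Corollary 4]{S}. Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact. A family that is bounded in $L^1((0,T);X)$, and whose time derivatives are bounded in $L^1((0,T);Y)$, is relatively compact in $L^1((0,T);B)$.

\begin{proposition}\label{prop:conv}
There are a sequence $\eps_j\searrow0$ and a nonnegative weak solution $(u,v)$ of \eqref{eq:main} such that $(u_{\eps_j},v_{\eps_j})\to(u,v)$ a.e.\ in $\Om\times(0,\infty)$.
\end{proposition}
\begin{proof}
Let $T>0$ and $Q:=\Om\times(0,T)$. By Lemma \ref{lem:entropy},
\begin{equation}\label{eq:tail}
 \iint_{Q\cap\{\ue>M\}}\big(\mu\ue^2+\eps\ue^\theta\big)\le\frac{C(T)}{\log(1+M)}\qquad\text{for all }M>0.
\end{equation}
Thus $(\ue^2)_\eps$ is equi-integrable on $Q$, and $\eps\ue^\theta\to0$ in $L^1(Q)$ as $\eps\searrow0$.

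By Lemmata \ref{lem:energy} and \ref{lem:entropy} and by \eqref{eq:tail}, the functions $\ue$, $\na\ue$, $\ue\na\ve$ and $f_\eps(\ue)$ are bounded in $L^1(Q)$. The first equation of \eqref{eq:eps} then bounds $u_{\eps t}$ in $L^1((0,T);(C^1(\Ombar))^*)$. The Aubin--Lions lemma with $X=W^{1,1}(\Om)$ and $B=L^1(\Om)$, together with a diagonal argument in $T$, provides a sequence $\eps=\eps_j\searrow0$ along which $\ue\to u$ a.e.\ in $\Om\times(0,\infty)$. Vitali's theorem gives $\ue\to u$ in $L^2(Q)$, and Lemma \ref{lem:entropy} gives $\na\ue\rightharpoonup\na u$ in $L^{\frac43}(Q)$.

Testing the equation for $\ve-v_{\eps'}$ with this difference yields
\[
 \int_0^T\|\ve-v_{\eps'}\|_{W^{1,2}(\Om)}^2\le\|v_{0\eps}-v_{0\eps'}\|_2^2+\iT(\ue-u_{\eps'})^2.
\]
So $v_{\eps_j}$ converges to some $v$ in $L^2((0,T);W^{1,2}(\Om))$ for every $T$, and a.e.\ along a subsequence. It follows that $\ue\na\ve\to u\na v$ and $f_\eps(\ue)\to\kappa u-\mu u^2$ in $L^1(Q)$. We can now pass to the limit in every term of the weak form of \eqref{eq:eps}.
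\end{proof}

\section{Eventual smoothness. Proof of Theorem \ref{thm:main}}
We apply linear theory directly to the smooth functions $\ue$ and $\ve$. Given $\alpha\in(0,1)$, fix $p<\infty$ with $\alpha<1-\frac{n+2}p$, and let $Q_k:=\Om\times(-k,1)$. We recall three standard estimates.

\begin{lemma}\label{lem:linear}
Let $k\in\{1,2,3,4\}$ and $M>0$. There is $C>0$ such that, for all $w\in C^\infty(\Qb_k)$ with $\partial_\nu w=0$ and all vector fields $F$ with $\|F\|_{L^\infty(Q_k)}\le M$,
\begin{align}
 \|w\|_{W^{2,1}_p(Q_{k-1})}&\le C\big(\|w_t-\Delta w+F\cdot\na w\|_{L^p(Q_k)}+\|w\|_{L^p(Q_k)}\big),\label{eq:Lp}\\
 \|w\|_{\Cb(\Qb_{k-1})}&\le C\big(\|w_t-\Delta w\|_{\Ca(\Qb_k)}+\|w\|_{\Ca(\Qb_k)}\big),\label{eq:schauder}\\
 \|(w,\na w)\|_{\Ca(\Qb_k)}&\le C\|w\|_{W^{2,1}_p(Q_k)}.\label{eq:embed}
\end{align}
\end{lemma}
\begin{proof}
The embedding \eqref{eq:embed} is \cite[Lemma II.3.3]{LSU}. Let $W:=\chi w$, where $\chi=\chi(t)$ is smooth, vanishes near $-k$ and equals $1$ on $[-k+1,1]$. The $L^p$ and Schauder estimates for the Neumann problem with zero initial data, \cite[Theorem 2.1]{DHP} and \cite[Theorem IV.5.3]{LSU}, state that on $Q_k$
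\[
 \|W\|_{W^{2,1}_p}\le C\|W_t-\Delta W\|_{L^p},\qquad\|W\|_{\Cb}\le C\|W_t-\Delta W\|_{\Ca}.
\]
Since $W_t-\Delta W=\chi(w_t-\Delta w)+\chi'w$, this gives \eqref{eq:schauder}. It also gives \eqref{eq:Lp}, once $F\cdot\na W$ is absorbed by means of $\|\na W\|_{L^p}\le\eta\|W\|_{W^{2,1}_p}+C_\eta\|W\|_{L^p}$ with small $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part is Proposition \ref{prop:conv}. Let $n=3$, let $\kappa<\kappa_0$ with $\kappa_0$ from Proposition \ref{prop:small}, and put $T:=T_{\kappa_0}+6$. Fix $t\ge T$ and shift time so that $t$ becomes $0$. Below, ``bounded'' means bounded independently of $\eps$, $t$ and the initial data.

By Proposition \ref{prop:small}, $\ue$, $\ve$ and $\na\ve$ are bounded in $L^\infty(Q_4)$. The functions $f_\eps$ are Lipschitz on bounded intervals, uniformly in $\eps$. Write \eqref{eq:eps} as
\[
 v_{\eps t}-\Delta\ve=\ue-\ve,\qquad u_{\eps t}-\Delta\ue+\na\ve\cdot\na\ue=-\ue\Delta\ve+f_\eps(\ue).
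\]
By \eqref{eq:Lp}, first $\ve$ is bounded in $W^{2,1}_p(Q_3)$, and then $\ue$ is bounded in $W^{2,1}_p(Q_2)$. By \eqref{eq:embed}, the functions $\ue,\ve,\na\ue,\na\ve$ are bounded in $\Ca(\Qb_2)$. Now \eqref{eq:schauder} bounds $\ve$ in $\Cb(\Qb_1)$. Hence $u_{\eps t}-\Delta\ue$ is bounded in $\Ca(\Qb_1)$, and \eqref{eq:schauder} bounds $\ue$ in $\Cb(\Qb_0)$.

Undoing the shift, we have proved \eqref{eq:holder} for $(\ue,\ve)$, uniformly in $\eps$. By the Arzel\`a--Ascoli theorem, the a.e.\ convergence in Proposition \ref{prop:conv} therefore holds in $C^{2,1}(\Ombar\times[t,t+1])$ for every $t\ge T$, after $(u,v)$ has been modified on a null set. Consequently $(u,v)$ satisfies the equations and boundary conditions in \eqref{eq:main} classically for $t\ge T$, and it inherits \eqref{eq:holder}.
\end{proof}

\section{Asymptotic behaviour. Proof of Theorem \ref{thm:asy}}
\begin{proof}[Proof of Theorem \ref{thm:asy}]
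The convergence just obtained lets us pass to the limit in Proposition \ref{prop:small}. Thus, for each $\delta\in(0,\kappa_0]$ with $\kappa\le\delta$,
\begin{equation}\label{eq:limit}
 u+\tfrac12v^2+\tfrac12|\na v|^2\le K\sqrt\delta\qquad\text{in }\Ombar\times[\max\{T,T_\delta+2\},\infty).
\end{equation}
If $\kappa\le0$, then $\delta$ can be taken arbitrarily small, which proves (i). If $0<\kappa<\kappa_0$, take $\delta=\kappa$. By \eqref{eq:holder} and \eqref{eq:limit}, the set
\[
 B_{\mu,\kappa}:=\Big\{(\varphi,\psi):\ \|\varphi\|_{C^{2+\alpha}(\Ombar)}+\|\psi\|_{C^{2+\alpha}(\Ombar)}\le C,\quad|\varphi|+\tfrac12\psi^2+\tfrac12|\na\psi|^2\le K\sqrt\kappa\Big\}
\]
has the properties stated in (ii).
\end{proof}

\end{document}
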